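\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cb}{\overline{\mathbb{C}}}
\newcommand{\E}{\mathcal{E}_\varphi}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Existence of $S$-curves]{A Short Proof of Rakhmanov's Existence
Theorem for $S$-curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E.~A.~Rakhmanov proved that a class of compacts contains an $S$-curve for a
harmonic external field with finitely many singularities, provided that the
class is closed and stable under local variations, its members have a bounded
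number of components, the max-min energy is finite, and one further technical
condition holds.

We give a short self-contained proof, which includes the description of the
equilibrium measure by a quadratic differential. It uses no balayage, Green
functions or estimates for conformal maps, and it quotes nothing from the
theory of critical measures. The technical condition is not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Equilibrium measures and $S$-curves}\label{sec1}

\subsection{A first example}\label{sec1.1}

Let $\varphi=\Re\Phi$, where $\Phi(z)=az$ and $0\le a\le1$. Among the
probability measures on $S=[-1,1]$, the weighted energy
\begin{equation}\label{eq:planar}
\iint\log\frac1{|x-y|}\,d\mu(x)\,d\mu(y)+2\int\varphi\,d\mu
\end{equation}
is least for $d\lambda=(1-ax)\,dx/(\pi\sqrt{1-x^2})$. Let $V^\lambda$ be the
logarithmic potential of this equilibrium measure. The total potential
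$V^\lambda+\varphi$ is invariant under conjugation, so it has the same slope on
the two sides of $S$. Correspondingly, the function
\[
R(z)=\Big(\int\frac{d\lambda(t)}{t-z}+\Phi'(z)\Big)^2=\frac{(az-1)^2}{z^2-1}
\]
has no jump across $S$. Along $S$ we have $-R\,dz^2>0$ and
$d\lambda=\frac1\pi|\sqrt R\,dz|$. Equality of the slopes makes sense without
any reflection, and it is taken as a definition.

\begin{definition}\label{def:S}
A compact $S$ with equilibrium measure $\lambda$ in the field $\varphi$ has the
\emph{$S$-property} if, for all $\zeta\in\supp\lambda$ outside a set of zero
capacity, $\supp\lambda$ is an analytic arc near $\zeta$ and
\[
\frac{\partial(V^\lambda+\varphi)}{\partial n_1}(\zeta)
=\frac{\partial(V^\lambda+\varphi)}{\partial n_2}(\zeta),
\]
where $n_1,n_2$ are the two unit normals to the arc.
\end{definition}

\subsection{The problem of existence}\label{sec1.2}

The $S$-property was introduced by H.~Stahl \cite{St85} for $\varphi=0$.
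A.~A.~Gonchar and E.~A.~Rakhmanov \cite{GoRa87} extended it to harmonic fields
and used it to find the limit zero distribution of complex orthogonal
polynomials. Their theorem presupposes an $S$-curve among the admissible
contours.

One looks for such a curve by maximizing the equilibrium energy over the class.
This max-min method comes from the work of Rakhmanov with E.~A.~Perevoznikova
\cite{PeRa94} and with S.~Kamvissis \cite{KaRa05}. It led to Rakhmanov's general
existence theorem \cite[Theorem~3.1]{Ra12}, which is our subject. His proof has
two long parts. One is the semicontinuity of the equilibrium energy
\cite[Section~9]{Ra12}. The other is the theory of critical measures, which he
takes from his paper with A.~Mart\'{\i}nez-Finkelshtein \cite{MaRa11}.

A.~Kuijlaars and G.~Silva \cite{KuSi15} treated polynomial fields. They quote
the first part and rework the second for their setting. The method was carried
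to semiclassical fields by V.~Alves and Silva \cite{AlSi24}, and to Riemann
surfaces by M.~Bertola, A.~Groot and Kuijlaars \cite{BeGrKu22}. Here we keep the
max-min method and replace both long parts by direct arguments. The sources of
the individual ideas are given in Section~\ref{sec2.4}.

\section{The existence theorem}\label{sec2}

\subsection{Energy on the sphere}\label{sec2.1}

Fix finite sets $A,e\subset\Cb$ and a real function $\varphi$ harmonic in
$\C\setminus e$. Put $\Omega=\C\setminus(A\cup e)$ and $\Phi'=2\partial\varphi$.
Our compacts may pass through $\infty$, so we work on the sphere, as in
\cite{HaKu12}. Define the chordal distance, a kernel and a modified field by
\begin{gather*}
d(x,y)=\frac{|x-y|}{\sqrt{1+|x|^2}\sqrt{1+|y|^2}},\qquad
k(x,y)=\log\frac1{d(x,y)}\ge0,\\
\psi(z)=\varphi(z)-\tfrac12\log(1+|z|^2).
\end{gather*}
Write $\langle\mu,\nu\rangle=\iint k\,d\mu\,d\nu$ and
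$\|\mu\|^2=\langle\mu,\mu\rangle$. We say that $\mu$ has \emph{finite energy} if
$\|\mu\|<\infty$. Such a measure has no atoms.

For a compact $K\subset\Cb$, let $\M(K)$ be the set of probability measures
$\mu$ on $K$ of finite energy with $\psi\in L^1(\mu)$. Put
\[
\E(\mu)=\|\mu\|^2+2\int\psi\,d\mu,\qquad
\E[K]=\inf_{\mu\in\M(K)}\E(\mu)\in[-\infty,+\infty].
\]
A minimizer is called an \emph{equilibrium measure} of $K$. Since
\begin{equation}\label{eq:kernel}
k(x,y)+\psi(x)+\psi(y)=\log\frac1{|x-y|}+\varphi(x)+\varphi(y),
\end{equation}
$\E(\mu)$ equals \eqref{eq:planar} whenever
\begin{equation}\label{eq:moment}
\int\log(1+|x|)\,d\mu(x)<\infty.
\end{equation}
Restrict $\mu\in\M(K)$ to compacts exhausting $\C\setminus e$ and normalize.
Dominated convergence shows that
\begin{equation}\label{eq:trunc}
\E[K]=\inf\{\E(\mu):\ \mu\in\M(K),\ \supp\mu\Subset\C\setminus e\}.
\end{equation}
Thus $\E[K]$ is exactly the equilibrium energy of \cite{Ra12}. We use the
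notation
\[
V^\mu(z)=\int\log\frac{\sqrt{1+|t|^2}}{|z-t|}\,d\mu(t),\qquad
C^\mu(z)=\int\frac{d\mu(t)}{t-z}.
\]
Under \eqref{eq:moment}, $V^\mu$ is the usual potential plus a constant.

\subsection{Convergence and variation of compacts}\label{sec2.2}

Let $\delta_H$ be the Hausdorff distance generated by $d$. The nonempty compacts
in $\Cb$ form a compact metric space under $\delta_H$.

For a complex-valued $h\in C_c^\infty(\Omega)$ and small $t>0$, the map
$z\mapsto z+th(z)$ is a diffeomorphism of $\Cb$ equal to the identity outside
$\supp h$. The images of a compact $K$ and of a measure $\mu$ under this map are
denoted by $K^t$ and $\mu^t$.

\subsection{Statement of the theorem}\label{sec2.3}

\begin{theorem}\label{thm:main}
Let $A,e,\varphi$ be as above. Let $\T$ be a class of nonempty compacts in $\Cb$
such that
\begin{enumerate}
\item[(a)] $\T$ is closed with respect to $\delta_H$;
\item[(b)] if $\Gamma\in\T$ and $h\in C_c^\infty(\Omega)$, then $\Gamma^t\in\T$
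for all sufficiently small $t>0$;
\item[(c)] for some $s$, each $\Gamma\in\T$ has at most $s$ components;
\item[(d)] $-\infty<\sup_{\Gamma\in\T}\E[\Gamma]<+\infty$.
\end{enumerate}
Then the supremum is attained. Every maximizer $S\in\T$ has a unique equilibrium
measure $\lambda$ and has the $S$-property. More precisely:
\begin{enumerate}
\item[(1)] $(C^\lambda+\Phi')^2$ coincides almost everywhere with a function
$R\not\equiv0$ holomorphic in $\Omega$.

\item[(2)] Let $\Sigma$ be the countable compact set
$A\cup e\cup\{\infty\}\cup\{R=0\}$. Then $\supp\lambda\setminus\Sigma$ is a union
of trajectories of $-R\,dz^2$, and near each of its points it is a single
analytic arc. On these arcs $d\lambda=\frac1\pi|\sqrt R\,dz|$, and both normal
derivatives of $V^\lambda+\varphi$ equal $-|R|^{1/2}$.

\item[(3)] Let $a\in A\cup e$ be finite. If $\Phi'$ is regular at $a$, in
particular if $a\notin e$, then $R$ has at most a simple pole at $a$. If $\Phi'$
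has a pole at $a$, then $R/(\Phi')^2\to1$ there. If $\Phi'$ has an essential
singularity at $a$, then so does $R$. The same holds at $\infty$ for the
differentials $R\,dz^2$ and $(\Phi'-1/z)\,dz$ in the coordinate $1/z$.

\item[(4)] Every trajectory is closed in $\Cb\setminus\Sigma$: it is a Jordan
curve, or an arc each end of which tends to a point of $\Sigma$. If the only
singularities of $\Phi'dz$ on $\Cb$ are simple poles, then all but finitely many
trajectories are Jordan curves.
\end{enumerate}
\end{theorem}

Here a trajectory is a maximal curve in $\Cb\setminus\Sigma$ along which
$-R\,dz^2>0$. We compare the statement with \cite[Theorem~3.1]{Ra12}.

Our hypotheses follow from conditions (i)--(iii) of that theorem. We omit its
condition (iv), by which a common disc can be removed from the terms of any
convergent sequence without leaving $\T$. This is a real gain. The class of all
continua containing $\pm1$ violates (iv), because Jordan arcs from $-1$ to $1$
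can converge to the whole sphere.

Assertions (3) and (4) give precise form to what \cite{Ra12} says about
singularities and closed trajectories. The qualifications in them are necessary.
Take the class of continua containing $\pm1$. If $\varphi=0$ and $A=\{-1,0,1\}$,
then $R=1/(z^2-1)$ has no pole at $0$. If $\varphi=\Re z$, then $R\to1$ at
$\infty$, as in Section~\ref{sec1.1}, and distant trajectories are unbounded arcs.

A compact through $\infty$ is handled in \cite[Section~9.2]{Ra12} by moving it
into the finite plane with a M\"obius map. The measures admissible after that
move correspond exactly to our $\M(K)$, so $\lambda$ is the measure constructed
there. It satisfies \eqref{eq:moment}, except possibly when $\infty$ is an
essential singularity of $\Phi'$ lying on $\supp\lambda$
(Remark~\ref{rem:moment}). In that case we do not claim \eqref{eq:moment}, and
energy and potential have the meaning given in Section~\ref{sec2.1}.

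\subsection{Plan of the proof}\label{sec2.4}

For $h\in C_c^\infty(\Omega)$ and a probability measure $\mu$ of finite energy,
put
\[
D_h(\mu)=\iint\frac{h(x)-h(y)}{x-y}\,d\mu(x)\,d\mu(y)-2\int\Phi'h\,d\mu .
\]
Following \cite{MaRa11}, we call $\mu$ \emph{critical} if $D_h(\mu)=0$ for all
such $h$. Theorem~\ref{thm:main} is a consequence of four statements.

\begin{theorem}\label{thm:crit}
Every critical measure $\lambda$ satisfies \textup{(1)--(4)}.
\end{theorem}

\begin{lemma}\label{lem:eq}
If $\E[K]$ is finite, then $K$ has a unique equilibrium measure, and every
minimizing sequence converges to it weakly.
\end{lemma}

\begin{lemma}\label{lem:usc}
If $K_n$ and $K$ have at most $s$ components and $\delta_H(K_n,K)\to0$, then
$\limsup\E[K_n]\le\E[K]$.
\end{lemma}

\begin{lemma}\label{lem:var}
Let $\E[S]$ be finite. Suppose that for each $h\in C_c^\infty(\Omega)$ we have
$\E[S^t]\le\E[S]$ for all small $t>0$. Then the equilibrium measure of $S$ is
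critical.
\end{lemma}

Theorem~\ref{thm:crit} is proved in Section~\ref{sec3} and replaces the appeal to
\cite{MaRa11}. Criticality turns out to be the equation $\bar\partial R=0$ in
weak form. In the coordinate $\int\!\sqrt R\,dz$ the total potential is then a
concave function of one variable with slopes $\pm1$, and the geometry can be
read off. Viewing $R$ as the Hopf differential of the potential is familiar in
the theory of vortices \cite[Chapter~13]{SaSe07}. Local structure theorems in
more general settings are due to R.~Rodiac \cite{Ro15} and to J.-E.~Bj\"ork,
J.~Borcea and R.~B{\o}gvad \cite{BjBoBo09}. We do not use them.

The lemmas are proved in Section~\ref{sec4}. For Lemma~\ref{lem:eq} we start, as
\cite{Ra12} does, from the classical parallelogram argument. A variational
inequality then replaces the surgery on minimizing sequences near $e$.

For Lemma~\ref{lem:usc}, the proof in \cite{Ra12} uses balayage, Milloux's
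theorem, a distortion theorem, a procedure for joining components, and several
successive approximations of the field. We move the mass locally from $K$ to
$K_n$ instead. This redistribution is the energy transfer of S.~Kalmykov and
L.~V.~Kovalev \cite[Theorem~2.2]{KaKo26}. They assume a capacity bound at every
point of $K_n$, which small components may violate, so we select suitable pieces
of $K_n$ by the pigeonhole principle.

Lemma~\ref{lem:var} is one half of the variational argument of \cite{PeRa94} and
\cite[Section~9.10]{Ra12}. The other half, and the equilibrium measures of the
compacts $S^t$, are not required.

\section{Critical measures and quadratic differentials}\label{sec3}

Let $\lambda$ be critical, and put $u=V^\lambda+\varphi$. Then $u$ is
superharmonic in $\Omega$, and in the sense of distributions
\begin{equation}\label{eq:riesz}
2\partial u=C^\lambda+\Phi',\qquad \Delta u=-2\pi\lambda.
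\end{equation}
These standard facts do not need compact support, since the part of $\lambda$
outside a disc has a harmonic potential inside it. We write $m$ for area.

\subsection{Holomorphy of $R$}\label{sec3.1}

For each disc $B$ and all $x,y\in\C$,
\begin{equation}\label{eq:L2}
\int_B\frac{dm(z)}{|x-z|\,|y-z|}\le c_B\big(1+k(x,y)\big).
\end{equation}
Indeed, by symmetry it suffices to integrate over the set where
$r=|x-z|\le|y-z|$. There $|y-z|\ge\max(r,|x-y|/2)$, which gives the bound
$m(B)+2\pi\int_0^1dr/\max(r,|x-y|/2)$. It remains to use $|x-y|\ge d(x,y)$.

By \eqref{eq:L2}, $C^\nu\in L^2_{\rm loc}(\C)$ for every probability measure
$\nu$ of finite energy. In particular, $R=(C^\lambda+\Phi')^2$ is locally
integrable in $\Omega$.

Let $h\in C_c^\infty(\Omega)$. The Cauchy--Pompeiu formula
$\pi h(x)=\int(x-z)^{-1}\bar\partial h(z)\,dm(z)$ and partial fractions give
\[
\int\frac{\bar\partial h(z)\,dm(z)}{(x-z)(y-z)}=-\pi\,\frac{h(x)-h(y)}{x-y}.
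\]
Integrate this against $\lambda\times\lambda$, using \eqref{eq:L2} to justify
Fubini's theorem. The left side becomes $\int(C^\lambda)^2\bar\partial h\,dm$.
The Cauchy--Pompeiu formula for $\Phi'h$ gives
$\int C^\lambda\Phi'\bar\partial h\,dm=\pi\int\Phi'h\,d\lambda$. Finally,
$\int(\Phi')^2\bar\partial h\,dm=0$. Altogether,
\[
\int R\,\bar\partial h\,dm=-\pi D_h(\lambda)=0 .
\]
By Weyl's lemma, $R$ is holomorphic in $\Omega$ after a change on a null set. If
$R\equiv0$, then \eqref{eq:riesz} gives $\lambda(\Omega)=0$, whereas
$\lambda(\Omega)=1$. This proves (1).

\subsection{The $S$-property}\label{sec3.2}

Each point outside $\Sigma$ has a neighborhood which a primitive $\xi+i\eta$ of
$\sqrt R$ maps conformally onto an open square with sides parallel to the axes.
Call such a neighborhood a \emph{chart}. In a chart the trajectories are the
lines $\xi=\text{const}$, and the equation $(2\partial u)^2=R$ reads
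$(u_\xi-iu_\eta)^2=1$. Since $u$ is real,
\[
u_\eta=0,\qquad |u_\xi|=1\qquad\text{almost everywhere}.
\]
These are distributional derivatives, so $u$ agrees almost everywhere with a
Lipschitz function $g(\xi)$. It agrees with $g$ everywhere, because a
superharmonic function is the limit of its means over small discs.
Superharmonicity also makes $g$ concave. Hence $g'$ can change only once, from
$+1$ to $-1$, and
\begin{equation}\label{eq:tent}
u=c-|\xi-\xi_0|
\end{equation}
for some real $c$ and $\xi_0$. The line $\xi=\xi_0$ may miss the square.

By \eqref{eq:riesz} and conformal invariance of the Riesz measure, the part of
$\lambda$ in the chart is the measure $\frac1\pi|d\eta|=\frac1\pi|\sqrt R\,dz|$ on
the segment $\xi=\xi_0$. By \eqref{eq:tent}, both normal derivatives of $u$ on
the corresponding arc equal $-|R|^{1/2}$. We also see that $\supp\lambda$ meets
each trajectory in a relatively open and closed set, so it contains every
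trajectory that it meets. This proves (2). Since $\Sigma$ is countable, it has
zero capacity, and the condition of Definition~\ref{def:S} holds.

\subsection{Singular points}\label{sec3.3}

To prove (3) we may take $a=0$. Put $\varepsilon(z)=zC^\lambda(z)$. Then
\[
\int_0^1\!\int_0^{2\pi}|\varepsilon(re^{i\theta})|^2\,d\theta\,\frac{dr}r
=\int_{|z|<1}|C^\lambda|^2\,dm<\infty .
\]
So the inner integral tends to zero along some radii $r_j\to0$, which can be
chosen outside any given null set. Suppose that $G$ is holomorphic in a
punctured neighborhood of $0$ and that
$G=O(|z|+|\varepsilon|+|\varepsilon|^2)$ almost everywhere. Computing its Laurent
coefficients on the circles $|z|=r_j$, we find that $G$ is regular at $0$ and
$G(0)=0$. We apply this three times.

If $\Phi'$ is regular, take $G=z^2R=(\varepsilon+z\Phi')^2$. If $\Phi'$ has a
pole, then $1/(z\Phi')$ is bounded, and we take
\[
G=\frac R{(\Phi')^2}-1=\frac{2\varepsilon}{z\Phi'}
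+\Big(\frac{\varepsilon}{z\Phi'}\Big)^2 .
\]
If $R$ has at most a pole, use $|z\Phi'|\le|z||R|^{1/2}+|\varepsilon|$ and take
$G=z^N\Phi'$ with $N$ large. It follows that $\Phi'$ has at most a pole. These
are the three claims of (3).

At infinity put $\zeta=1/z$. This map is an isometry for $d$, so the image
$\lambda^*$ of $\lambda$ has finite energy. Substitution gives
$(C^\lambda(z)+1/z)\,dz=C^{\lambda^*}(\zeta)\,d\zeta$. Thus
$R\,dz^2=\big(C^{\lambda^*}d\zeta+(\Phi'-1/z)\,dz\big)^2$, and the same argument
applies at $\zeta=0$.

\subsection{Trajectories}\label{sec3.4}

By \eqref{eq:tent}, $u$ is continuous off $\Sigma$ and constant on each
trajectory, and a level set of $u$ meets a chart in at most two vertical
segments. So the level sets are closed one-dimensional submanifolds of
$\Cb\setminus\Sigma$, and their components are the trajectories. Each trajectory
is therefore a Jordan curve or a properly embedded line. In the second case the
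limit set of either end is a connected subset of the countable set $\Sigma$,
hence a point.

Now let $\Phi'dz$ have only simple poles. Its residues are real because
$\varphi$ is single-valued. By (3), $R$ is rational and $-R\,dz^2$ has poles of
order at most two, with negative leading coefficient at each double pole. We use
the classical local picture \cite[\S7]{St84}: such a double pole has a punctured
neighborhood filled by closed trajectories, and only finitely many trajectories
end at a regular point, a zero or a simple pole. Since $\Sigma$ is finite, only
finitely many trajectories have ends. This proves (4), and with it
Theorem~\ref{thm:crit}.\qed

\begin{remark}\label{rem:moment}
If $\Phi'$ has at most a pole at $\infty$, then $\lambda$ satisfies
\eqref{eq:moment}. Indeed, $R(z)\sim cz^p$ with $c\ne0$ and $p\in\mathbb Z$, by
(3). By scaling, for large $r$ the annulus $r\le|z|\le2r$ is covered by a bounded
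number of charts which lie in $|z|>r/2$ and have side $L\asymp r^{1+p/2}$. Each
chart has mass $0$ or $L/\pi$. If $p\ge-2$, the second value is impossible for
large $r$, since $\lambda(|z|>r/2)\to0$. So the support is bounded. If $p\le-3$,
the annulus has mass $O(r^{-1/2})$.
\end{remark}

\section{Solution of the max-min problem}\label{sec4}

\subsection{The energy norm}\label{sec4.1}

We need positivity of the energy and H.~Cartan's completeness theorem. On the
sphere both follow from one expansion, of the kind used by I.~J.~Schoenberg
\cite{Sc42}. Let $\hat x$ be the stereographic image of $x$ on the unit sphere
in $\mathbb R^3$. Then $d(x,y)^2=(1-\hat x\cdot\hat y)/2$, so
\[
k(x,y)=\frac{\log2}2+\sum_{n\ge1}\frac{(\hat x\cdot\hat y)^n}{2n}.
\]
The partial sums increase where $\hat x\cdot\hat y\ge0$ and are uniformly bounded
elsewhere, so we may integrate term by term. Expanding the powers into monomials
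$\hat x^\alpha\hat y^\alpha$, we get
\[
\langle\mu,\nu\rangle=\sum_{n\ge0}\sum_{|\alpha|=n}c_\alpha
\int\hat x^\alpha\,d\mu\int\hat y^\alpha\,d\nu,\qquad c_\alpha>0 .
\]
Thus $\langle\mu,\nu\rangle$ is the inner product of the moment sequences in a
weighted space $\ell^2$.

If probability measures $\mu_n$ form a Cauchy sequence in this norm, then all
their moments converge. Polynomials are dense in the continuous functions on the
sphere, so $\mu_n$ converges weakly to a probability measure $\lambda$. The
moment sequence of $\lambda$ is the $\ell^2$ limit. Hence $\|\lambda\|<\infty$
and $\|\mu_n-\lambda\|\to0$.

\subsection{The equilibrium measure: proof of Lemma~\ref{lem:eq}}\label{sec4.2}

Put $E=\E[K]$. For $\mu,\nu\in\M(K)$,
\[
\|\mu-\nu\|^2=2\E(\mu)+2\E(\nu)-4\E\Big(\frac{\mu+\nu}2\Big)
\le2\E(\mu)+2\E(\nu)-4E .
\]
So all minimizing sequences $\mu_n$ converge, in norm and weakly, to one and the
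same probability measure $\lambda$ on $K$. This gives uniqueness. Also
$\int\psi\,d\mu_n\to b$, where $\|\lambda\|^2+2b=E$. It remains to prove that
$\psi\in L^1(\lambda)$ and $\int\psi\,d\lambda=b$.

Put $u=V^\lambda+\varphi=\int k(\cdot,y)\,d\lambda(y)+\psi$ and
$w=\|\lambda\|^2+b$. For $\mu\in\M(K)$ and $0\le t\le1$, let $n\to\infty$ in the
inequality $\E((1-t)\mu_n+t\mu)\ge E$:
\[
\|(1-t)\lambda+t\mu\|^2+2(1-t)b+2t\int\psi\,d\mu\ge E .
\]
Equality holds at $t=0$, so the derivative there is nonnegative. This says that
$\int u\,d\mu\ge w$.

It follows that $u\ge w$ almost everywhere with respect to any measure $\nu$ of
finite energy on $K$. Otherwise we could take for $\mu$ the normalized
restriction of $\nu$ to $\{u<w,\ |\psi|\le N\}$ with $N$ large.

Let $f=\max(u-w,0)$ in $\C\setminus e$, and $f=0$ on $e\cup\{\infty\}$. This
function is nonnegative and lower semicontinuous on $\Cb$. It equals $u-w$ almost
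everywhere with respect to $\lambda$ and to each $\mu_n$. Therefore
\[
\int f\,d\lambda\le\liminf\int f\,d\mu_n
=\lim\Big(\langle\lambda,\mu_n\rangle+\int\psi\,d\mu_n-w\Big)=0 .
\]
Thus $\psi=w-\int k(\cdot,y)\,d\lambda(y)$ almost everywhere with respect to
$\lambda$. Hence $\psi\in L^1(\lambda)$ and
$\int\psi\,d\lambda=w-\|\lambda\|^2=b$.\qed

\subsection{Semicontinuity: proof of Lemma~\ref{lem:usc}}\label{sec4.3}

Let $\mu\in\M(K)$ have compact support in $\C\setminus e$. By \eqref{eq:trunc},
it suffices to find $\mu_n\in\M(K_n)$ with $\E(\mu_n)\to\E(\mu)$.

The one-point components of $K$ are isolated, so they miss $\supp\mu$. There are
finitely many other components. Hence there is $\rho>0$ such that, for every
$x\in\supp\mu$, the function $d(x,\cdot)$ takes on $K$ all values in $[0,\rho]$.
Put $\delta=\delta_H(K_n,K)+1/n$ and $r=3s\delta$, and let $n$ be so large that
$r\le\rho$.

Fix $x\in\supp\mu$. The image of $K_n$ under $d(x,\cdot)$ is a union of at most
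$s$ intervals. Each of the $s+1$ numbers $0,3\delta,\dots,3s\delta$ lies within
$\delta$ of one of them, so two of these numbers lie within $\delta$ of the same
interval. The image therefore contains a segment $I\subset[0,r-\delta]$ of length
$\delta$.

Let $\sigma$ be a probability measure on $K_n$ which $d(x,\cdot)$ maps to
normalized length on $I$. (Lift equally spaced point masses and take a weak
limit.) The map $d(x,\cdot)$ does not increase distances, so
\[
\|\sigma\|^2\le\frac1{\delta^2}\int_I\!\int_I\log\frac1{|p-q|}\,dp\,dq
=\log\frac1\delta+\frac32 .
\]

Carry out this construction at the points of a finite $\delta$-net in $\supp\mu$.
For any $x\in\supp\mu$, let $\sigma_x$ be the measure attached to the first net
point within $\delta$ of $x$. Then $\sigma_x$ lies within distance $r$ of $x$.
Define $\mu_n=\int\sigma_x\,d\mu(x)$, a finite convex combination. Since $\psi$
is uniformly continuous near $\supp\mu$, we have $\mu_n\in\M(K_n)$ for large $n$
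and $\int\psi\,d\mu_n\to\int\psi\,d\mu$. Further,
\[
\|\mu_n\|^2=\iint\langle\sigma_x,\sigma_y\rangle\,d\mu(x)\,d\mu(y),
\]
and the integrand tends to $k(x,y)$ when $x\ne y$.

If $d(x,y)\ge4r$, the supports of $\sigma_x$ and $\sigma_y$ are at least
$d(x,y)/2$ apart, so $\langle\sigma_x,\sigma_y\rangle\le k(x,y)+\log2$. If
$d(x,y)<4r$, the Cauchy--Schwarz inequality gives
\[
\langle\sigma_x,\sigma_y\rangle\le\log\frac1\delta+\frac32
\le k(x,y)+\log(12s)+\frac32 .
\]
By dominated convergence, $\|\mu_n\|^2\to\|\mu\|^2$.\qed

\subsection{Proof of Lemma~\ref{lem:var} and Theorem~\ref{thm:main}}\label{sec4.4}

Fix $h\in C_c^\infty(\Omega)$ and put $q(x,y)=(h(x)-h(y))/(x-y)$. This function
is bounded and continuous off the diagonal of $\Cb\times\Cb$. The variation
changes $k$ and $\psi$ by bounded amounts, so $\mu\mapsto\mu^t$ maps $\M(S)$ onto
$\M(S^t)$. By \eqref{eq:kernel},
\begin{align*}
\E(\mu^t)-\E(\mu)
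&=-\iint\log|1+tq|\,d\mu\,d\mu
 +2\int\big(\varphi(x+th(x))-\varphi(x)\big)\,d\mu(x)\\
&=-t\,\Re D_h(\mu)+O(t^2),
\end{align*}
uniformly in $\mu\in\M(S)$. Since $\E[S^t]\le\E[S]$, we can choose
$\nu_t\in\M(S)$ with $\E((\nu_t)^t)<\E[S]+t^2$. Then
\[
0\le\E(\nu_t)-\E[S]\le t\,\Re D_h(\nu_t)+O(t^2).
\]
The functional $D_h$ is bounded, so $\E(\nu_t)\to\E[S]$ as $t\to0+$. By
Lemma~\ref{lem:eq}, $\nu_t$ converges weakly to the equilibrium measure
$\lambda$. The diagonal is a null set for $\lambda\times\lambda$, hence
$D_h(\nu_t)\to D_h(\lambda)$. Dividing the last display by $t$, we obtain
$\Re D_h(\lambda)\ge0$. The same holds for $-h$ and $\pm ih$, so
$D_h(\lambda)=0$. This proves Lemma~\ref{lem:var}.

Now let $\T$ satisfy (a)--(d). By (a), the class $\T$ is compact. By (c) and
Lemma~\ref{lem:usc}, the functional $\E[\,\cdot\,]$ attains its supremum on $\T$.
Let $S$ be any maximizer. By (d) and Lemma~\ref{lem:eq}, it has a unique
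equilibrium measure $\lambda$. By (b) and Lemma~\ref{lem:var}, this measure is
critical. Theorem~\ref{thm:crit} gives (1)--(4), and (2) contains the
$S$-property.\qed

\begin{thebibliography}{99}

\bibitem{AlSi24} V.~Alves and G.~L.~F.~Silva, \emph{The P\'olya--Tchebotarev
problem with semiclassical external fields}, arXiv:2403.00719.

\bibitem{BeGrKu22} M.~Bertola, A.~Groot and A.~B.~J.~Kuijlaars, \emph{Critical
measures on higher genus Riemann surfaces}, arXiv:2207.02068.

\bibitem{BjBoBo09} J.-E.~Bj\"ork, J.~Borcea and R.~B{\o}gvad, \emph{Subharmonic
configurations and algebraic Cauchy transforms of probability measures},
arXiv:0912.4650.

\bibitem{GoRa87} A.~A.~Gonchar and E.~A.~Rakhmanov, \emph{Equilibrium
distributions and the rate of rational approximation of analytic functions},
Mat. Sb. \textbf{134(176)} (1987), 306--352.

\bibitem{HaKu12} A.~Hardy and A.~B.~J.~Kuijlaars, \emph{Weakly admissible vector
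equilibrium problems}, J. Approx. Theory \textbf{164} (2012), 854--868.

\bibitem{KaKo26} S.~Kalmykov and L.~V.~Kovalev, \emph{Hausdorff continuity of
logarithmic and Riesz capacities}, arXiv:2611.20215.

\bibitem{KaRa05} S.~Kamvissis and E.~A.~Rakhmanov, \emph{Existence and regularity
for an energy maximization problem in two dimensions}, J. Math. Phys.
\textbf{46} (2005), 083505.

\bibitem{KuSi15} A.~B.~J.~Kuijlaars and G.~L.~F.~Silva, \emph{S-curves in
polynomial external fields}, J. Approx. Theory \textbf{191} (2015), 1--37.

\bibitem{MaRa11} A.~Mart\'{\i}nez-Finkelshtein and E.~A.~Rakhmanov,
\emph{Critical measures, quadratic differentials, and weak limits of zeros of
Stieltjes polynomials}, Comm. Math. Phys. \textbf{302} (2011), 53--111.

\bibitem{PeRa94} E.~A.~Perevoznikova and E.~A.~Rakhmanov, \emph{Variation of the
equilibrium energy and $S$-property of compacta of minimal capacity},
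unpublished preprint, 1994.

\bibitem{Ra12} E.~A.~Rakhmanov, \emph{Orthogonal polynomials and $S$-curves},
Contemp. Math. \textbf{578} (2012), 195--239; arXiv:1112.5713.

\bibitem{Ro15} R.~Rodiac, \emph{Regularity properties of stationary harmonic
functions whose Laplacian is a Radon measure}, arXiv:1504.07457.

\bibitem{SaSe07} E.~Sandier and S.~Serfaty, \emph{Vortices in the magnetic
Ginzburg--Landau model}, Birkh\"auser, Boston, 2007.

\bibitem{Sc42} I.~J.~Schoenberg, \emph{Positive definite functions on spheres},
Duke Math. J. \textbf{9} (1942), 96--108.

\bibitem{St85} H.~Stahl, \emph{The structure of extremal domains associated with
an analytic function}, Complex Variables Theory Appl. \textbf{4} (1985),
339--354.

\bibitem{St84} K.~Strebel, \emph{Quadratic differentials}, Springer, Berlin,
1984.

\end{thebibliography}

\end{document}
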